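\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\begin{center}
{\bf A dichotomy theorem for the Lie algebras of the homogeneous generalized root systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

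\begin{abstract}
In this paper, we determine the Saito--Yoshii Lie algebra $\g(R)$ of every irreducible homogeneous generalized root system $R$ with a non-degenerate form, in arbitrary signature. If no three roots span a space of signature $(1,2)$, then $\g(R)$ is a Kac--Moody algebra modulo a central ideal. Otherwise $\g(R)$ is the whole Lie algebra of physical states of the root lattice, and all its root multiplicities are given by partition numbers. The second statement also holds for degenerate forms. It requires neither an arithmetic Weyl group nor an isotropic lattice vector. We apply it to Slodowy's intersection matrix algebras and extend it to Lie superalgebras.
\end{abstract}

\section*{Introduction}

In 1985, K.~Saito \cite{S1} defined root systems for bilinear forms of arbitrary signature, with the vanishing cycles of a singularity as the model. Such a system $R$ is {\it homogeneous} if all its roots have the same norm, which we take to be $2$. Then $Q:=\Z R$ is an even lattice. A basic problem of the theory is to attach a Lie algebra to $R$ and to find its structure; see \cite{S2}. P.~Slodowy \cite{Sl} approached the same problem through his intersection matrix algebras.

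In 1986, R.~Borcherds \cite{Bo}, following \cite{F} and \cite{GO}, attached to an even lattice $Q$ its {\it Lie algebra of physical states} $\p(Q)$. In 2000, K.~Saito and D.~Yoshii \cite{SY} took as the Lie algebra of $R$ the subalgebra $\g(R)\subset\p(Q)$ generated by the vectors $e^\al$, $\al\in R$ (see also \cite{EMY}). They determined it for the simply-laced elliptic root systems. In 2004, H.~Yamane \cite{Y1}, \cite{Y2} constructed Lie algebras and superalgebras for all elliptic root systems of rank $\geq2$. These works concern semi-definite forms, as do the results of \cite{BM}, \cite{BZ}, \cite{PX} on intersection matrices.

For indefinite forms, the root multiplicities of $\p(Q)$ are known, but $\g(R)$ can be much smaller than $\p(Q)$. For $E_{10}$ this is the problem of the missing states \cite{GN}. A.~Kleinschmidt \cite{Kl} showed that, for an even unimodular $Q$ of signature $(p,q)$ with $p\geq q\geq2$, the algebra $\p(Q)$ is not a generalized Kac--Moody algebra, and he asked how else it can be described.

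Here we show that there are only two possibilities (Theorem~\ref{thm:main}). Let $R$ be irreducible, and call it {\it non-convex} if some three roots span a space with one positive and two negative directions. If $R$ is convex and $Q$ is non-degenerate, then $\g(R)$ is a central quotient of a Kac--Moody algebra. If $R$ is non-convex, then no state is missing:
$$\g(R)=\p(Q).$$
In the second case $\g(R)$ depends only on $Q$, and every non-zero lattice vector of norm $\leq2$ is a root, even when $R$ is a very sparse set.

As consequences, we obtain the structure of $\g(R)$ for every non-degenerate $R$ containing an elliptic root system, the roots of all non-convex symmetric intersection matrix algebras, and a finite generation theorem for $\p(Q)$ (Corollaries~\ref{cor:ell}--\ref{cor:fg}). Theorem~\ref{thm:super} extends the result to algebras with several root lengths and to superalgebras with non-reduced root systems. We do not give defining relations. For degenerate convex $R$, we determine only the algebra of the non-degenerate quotient of $R$.

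Physicists know that tachyons generate all string states when the momenta vary continuously; see \cite{GN}. Our momenta lie in finitely many orbits of a discrete group, which may have infinite covolume and trivial stabilizers, and the main task is to recover continuous parameters from these. We use the light-cone triangularity of \cite{GT} and a saddle point of the kind found in high energy string scattering \cite{GM}. The convex case rests on ideas of Vinberg \cite{Vi} and on the signs of triples of isotropic vectors, as used in \cite{DGK}.

In \S1, we study the root systems. In \S2, we define the algebras, state Theorem~\ref{thm:main} and the key Lemma~\ref{lem:key}, and settle the convex case. In \S3, we deduce the non-convex case from that lemma, which we prove in \S4. The applications are in \S5, and the superalgebras are in \S6.

\section{Preliminary}

\subsection{Homogeneous root systems}

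Let $Q$ be an even lattice of rank $d$, possibly degenerate. We write $\la^2:=(\la,\la)$. Let $\h:=Q\otimes\C$ and $\h_\R:=Q\otimes\R$, and let $\rr$ be the radical of $\h$. For $\al\in\h$ with $\al^2=2$, let $s_\al(v):=v-(\al,v)\al$.

By a {\it root system} we mean a non-empty subset $R\subset Q$ with the following properties.
\begin{itemize}
\item[(R1)] $\Z R=Q$.
\item[(R2)] $\al^2=2$ and $s_\al R=R$ for all $\al\in R$.
\item[(R3)] $R$ is not the union of two non-empty orthogonal subsets.
\end{itemize}
Let $W$ be the group generated by the $s_\al$, $\al\in R$. We call $R$ {\it non-convex} if three of its elements span a real space of signature $(1,2)$, and {\it convex} otherwise. Three roots with mutual products $a,b,c$ span such a space if and only if
$$|c|\geq3\quad\text{and}\quad abc+4>a^2+b^2+c^2.$$

Let $O$ be the group of the isometries of $\h$ which fix $\rr$ pointwise. It has two components. Its Lie algebra is spanned by the maps $u\wedge v:x\mapsto(u,x)v-(v,x)u$. The next lemma is of a known type; cf.\ \cite{BH}.

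\begin{lemma}\label{lem:zar}
If $|(\al,\be)|\geq3$ for some $\al,\be\in R$, then $W$ is Zariski dense in $O$.
\end{lemma}

\begin{proof}
Let $\fa$ be the Lie algebra of the closure of $W$. Since $s_\al s_\be$ has infinite order, $\al\wedge\be\in\fa$. For $X\in\fa$ and $\nu\in R$, we have $\nu\wedge X\nu=X-s_\nu Xs_\nu\in\fa$.

Let $H:=\C\al+\fa\al$, so that $\be\in H$. Then $\al\wedge H\subset\fa$, and taking commutators gives $H\wedge H\subset\fa$. For $X\in\fa$ and $v\in H$, we have $\al\wedge Xv=[X,\al\wedge v]-X\al\wedge v\in\fa$. Applying this map to $\al$ gives $Xv\in H$. Thus $\fa H\subset H$.

Let $\nu\in R$ and $u\in H$ satisfy $(u,\nu)=1$. The form on $H$ has rank $\geq2$, so there are $v\in H\cap\nu^\perp$ and $v'\in H$ with $(v,v')\neq0$. As $v=(u\wedge v)\nu\in\fa\nu$, we have $\nu\wedge v\in\fa$. Then $(\nu\wedge v)v'\in H$ gives $\nu\in H$. By (R3), $H=\h$. Finally, $W$ meets both components of $O$.
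\end{proof}

Let $Q^*:=\{\la\in\h_\R\mid(\la,Q)\subset\Z\}$. The group $W$ preserves each coset of $Q$ in $Q^*$.

\begin{lemma}\label{lem:conn}
Let $R$ be non-convex, $C\in Q^*/Q$, $e\in\R$, and $\Lambda:=\{\la\in C\setminus\rr\mid\la^2\leq e\}$. Join $\la,\la+\al\in\Lambda$ by an edge if $\al\in R$ and $\la\notin\C\al+\rr$. Then $W$ permutes the connected components of $\Lambda$ transitively.
\end{lemma}

\begin{proof}
Let $B=-B$ be a finite subset of $R$ generating $Q$. Let $\|\cdot\|$ be a norm on $\h_\R$ modulo its radical, and put
$$\mathcal D:=\{v\in\h_\R\mid v^2\leq-c_0(1+\|v\|)\}.$$
If $c_0$ is large, then $v^2<\min(0,e)$ on any prescribed bounded neighborhood of $\mathcal D$. The cone $\{v^2<0\}$ is connected, since there are at least two negative directions. Each of its compact subsets has a dilate in $\mathcal D$, and $t\mathcal D\subset\mathcal D$ for $t\geq1$. So $\mathcal D$ is path connected. A path in $\mathcal D$ can be followed at bounded distance by a path in $C$ with steps in $B$. Hence $C\cap\mathcal D$ lies in one component of $\Lambda$.

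Let $\la\in\Lambda$. By Lemma~\ref{lem:zar}, after applying an element of $W$ we may assume that $\|\la\|$ is as large as we wish. There is $\al\in B$ with $a:=-(\al,\la)\geq c_1\|\la\|$, where $c_1>0$ is a constant. We have $\la\notin\C\al+\rr$, because $\la^2\leq e$ and $\|\la\|$ is large. Since $(\la+i\al)^2=\la^2-2i(a-i)$, the points $\la+i\al$ $(0\leq i\leq a/2)$ form a path in $\Lambda$. Its last point $v$ has $v^2\leq e-(a^2-1)/2$ and $\|v\|=O(\|\la\|)$. So $v\in\mathcal D$.
\end{proof}

\subsection{Convex root systems}

\begin{lemma}\label{lem:base}
Let $Q$ be non-degenerate and $R$ convex. There are a linear function $\hgt:\h_\R\to\R$, injective on $Q$, and a set $\Pi$ of roots of positive height such that the following hold.
\begin{itemize}
\item[(1)] For each $t$, only finitely many $\al\in R$ satisfy $|\hgt\al|\leq t$.
\item[(2)] $R=W_\Pi\Pi$, where $W_\Pi$ is generated by the $s_\al$, $\al\in\Pi$.
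\item[(3)] $(\al,\be)\leq0$ for distinct $\al,\be\in\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $R$ is infinite. Then $|(\al,\be)|\geq3$ for some $\al,\be\in R$. We construct a $W$-stable closed convex cone $\mathcal K\subset\h_\R$ with non-empty interior and $(\mathcal K,\mathcal K)\leq0$. If $d=2$, one half of $\{v^2\leq0\}$ will do.

Let $d\geq3$. Let $\zeta$ be a real isotropic eigenvector of $s_\al s_\be$ in the plane of $\al$ and $\be$, and let $\Xi:=\pm W\zeta$. Each element of $\Xi$ is a limit of multiples of roots. Three isotropic vectors with positive Gram determinant span a space of signature $(1,2)$. So convexity gives
\begin{equation}\label{eq:triple}
(\zeta_1,\zeta_2)(\zeta_2,\zeta_3)(\zeta_3,\zeta_1)\leq0\qquad(\zeta_i\in\Xi).
\end{equation}
By Lemma~\ref{lem:zar}, $\Xi$ is Zariski dense in the irreducible cone $\{v^2=0\}$. So, given finitely many non-zero vectors, some element of $\Xi$ is orthogonal to none of them.

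For $\zeta_1,\zeta_2\in\Xi$, the non-zero values of $(\zeta_1,\theta)(\zeta_2,\theta)$, $\theta\in\Xi$, all have one sign. For two non-orthogonal $\theta,\theta'$ this follows from \eqref{eq:triple}, and any two can be compared with a suitable third. Call $\zeta_1$ and $\zeta_2$ equivalent if this sign is positive. There are exactly two classes, $\Xi_+$ and $-\Xi_+$, and $(\Xi_+,\Xi_+)\leq0$ by \eqref{eq:triple}. Each $s_\nu$ $(\nu\in R)$ preserves the classes, since $(\theta,s_\nu\theta)=-(\theta,\nu)^2<0$ for some $\theta\in\Xi$. We let $\mathcal K$ be the closed convex cone generated by $\Xi_+$.

Let $x$ be an interior point of $\mathcal K$. There is $c_0>0$ with $-(v,x')\geq c_0\|v\|$ for all $v\in\mathcal K$ and all $x'$ near $x$. Taking $v=s_\al x'$, we get
$$|(\al,x')|\,\|\al\|\leq c_1\bigl(1+(\al,x')^2\bigr)\qquad(\al\in R)$$
with a constant $c_1$. If $|(\al,x)|\leq t$ and $\|\al\|$ is large, we can choose such an $x'$ with $(\al,x')=1$, which contradicts this inequality. So (1) holds for $\hgt:=-(\cdot,x)$. For almost all $x$, this function is injective on $Q$. If $R$ is finite, we take any $x$ with this last property.

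For $\al\in R$, let $R_\al:=\{\be\in R\mid|\hgt\be|<\hgt\al\}$. Let $\Pi$ consist of the roots $\al$ of positive height which cannot be obtained from $R_\al$ by reflections in elements of $R_\al$. Then (2) follows by induction on the height.

Suppose that $\al,\be\in\Pi$, $\hgt\be<\hgt\al$ and $m:=(\al,\be)>0$. Since $s_\be\al\notin R_\al$, we have $m\hgt\be\geq2\hgt\al$. So $m\geq3$ and $R$ is infinite. The projection of $x$ to the plane of $\al$ and $\be$ is
$$\frac{(2\hgt\al-m\hgt\be)\al+(2\hgt\be-m\hgt\al)\be}{m^2-4},$$
which has positive norm. Hence it is a sum $\zeta_1+\zeta_2$ of isotropic eigenvectors of $s_\al s_\be$ with $(\zeta_1,\zeta_2)>0$. Both $\zeta_i$ lie in $\mathcal K$, being limits of positive multiples of $(s_\al s_\be)^{\pm n}x$. This contradiction proves (3).
\end{proof}

\section{The Lie algebras $\g(R)$ and $\p(Q)$}

\subsection{Definition by vertex operators}

We recall the construction of \cite{Bo}. For a subspace $H\subset\h$, let $\F(H)$ be the symmetric algebra on $\bigoplus_{n>0}H(-n)$, and let $\F:=\F(\h)$. We give $h(-n)$ the {\it level} $n$, and write $\F_N$ for the part of level $N$. For $n>0$, let $h(n)$ be the derivation of $\F$ with $h(n)h'(-m)=n\delta_{mn}(h,h')$.

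The lattice vertex algebra is $V=\bigoplus_{\la\in Q}\F\otimes e^\la$. We have
$$Y(e^\mu,z)=E^-(\mu,z)E^+(\mu,z)\,e_\mu z^{\mu(0)},\qquad
E^\pm(\mu,z):=\exp\Bigl(\mp\sum_{n>0}\frac{\mu(\pm n)}{n}z^{\mp n}\Bigr),$$
where $\mu(0)e^\la=(\mu,\la)e^\la$ and $e_\mu e^\la=\pm e^{\la+\mu}$. We put $v_{(0)}:=\operatorname{Res}_zY(v,z)$.

The Virasoro operators $L_n$ $(n\geq-1)$ act on $V$. If $Q$ is degenerate, they are obtained by embedding $Q$ in a non-degenerate even lattice. On $\F_N\otimes e^\la$, we have $L_0=N+\la^2/2$ and
\begin{equation}\label{eq:L}
L_n=\la(n)+L_n'\qquad(n>0),
\end{equation}
where $L_n'$ commutes with the action on $\F$ of every isometry of $\h$.

A vector is {\it primary} if it is killed by all $L_n$, $n>0$. Let $P^i=\bigoplus_\la P^i_\la$ be the space of the primary vectors with $L_0=i$. The operators $v_{(0)}$, $v\in P^1$, commute with the $L_n$, and
$$\p(Q):=P^1/L_{-1}P^0\subset V/L_{-1}V$$
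is a $Q$-graded Lie algebra with $[u,v]=u_{(0)}v$. Let $\g(R)$ be its subalgebra generated by the $e^\al$, $\al\in R$. Let $U_\la\subset P^1_\la$ be the inverse image of $\g(R)_\la$. We regard these two spaces as subspaces of $\F_{N(\la)}$, where
$$N(\la):=1-\la^2/2.$$

For $\al\in R$, the operators $e^{\pm\al}_{(0)}$ generate a locally finite action of $\mathfrak{sl}_2$. Its Weyl element $n_\al$ is an automorphism of $V$. It acts on $\F$ as $s_\al$, maps $\C e^\la$ to $\C e^{s_\al\la}$, and preserves $P^1$ and $\bigoplus_\la U_\la$.

\subsection{Leading terms}\label{sub:lead}

Assume $\dim\h/\rr\geq2$, and let $\la\notin\rr$. Choose $\xi\in\h$ with $\xi^2=0$ and $(\xi,\la)=1$. Put $\eta:=\la-\frac12\la^2\xi$, so that $\eta^2=0$ and $(\xi,\eta)=1$. Let $T$ be a complement of $\rr$ in $\{\xi,\eta\}^\perp$. We define a {\it degree} on $\h$, and hence on $\F$, by
$$\deg\eta=1,\qquad\deg T=0,\qquad\deg\xi=\deg\rr=-1.$$
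This grading comes from a one-parameter group of isometries.

The {\it leading term} of a vector or of an operator is its component of highest degree. For a subspace $U\subset\F_N$, let $\gr U$ be the span of the leading terms of its elements. Then $\dim\gr U=\dim U$. If an operator preserves $U$, its leading term preserves $\gr U$.

The increasing filtration by the degree depends only on $\xi$. So does $\gr U$, if we identify $T$ with $\xi^\perp/(\C\xi+\rr)$ and $\C\eta$ with $\h/\xi^\perp$.

\begin{lemma}[cf.\ \cite{GT}, \cite{Bo}]\label{lem:GT}
We have $\gr P^i_\la=\F(T\oplus\C\eta\oplus\rr)_{i-\la^2/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:L}, the leading term of $L_n$ is $\eta(n)=n\,\partial/\partial\xi(-n)$. This gives the inclusion $\subset$. In the basis dual to the monomials, let $\phi$ run over the members which belong to monomials free of $\xi$. The functionals $\phi L_{n_1}\cdots L_{n_r}$ $(n_1\geq\dots\geq n_r>0)$ form a basis of the graded dual of $\F$, because their leading terms do. By the PBW theorem, a vector is primary if and only if it is killed by those with $r\geq1$. So the dimensions agree.
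\end{proof}

\subsection{Main theorem}

Define $p_r(n)$ by $\sum_np_r(n)t^n=\prod_{m>0}(1-t^m)^{-r}$. For a symmetric generalized Cartan matrix $A$ of finite or countable size, let $\g'(A)$ be the Lie algebra given by the Chevalley generators and the Serre relations of $A$. It is the derived Kac--Moody algebra of $A$.

\begin{theorem}\label{thm:main}
Let $R$ be a root system, and let $d$ be the rank of $Q=\Z R$.

{\rm(1)} Let $R$ be convex and $Q$ non-degenerate. Let $\Pi$ be as in Lemma~\ref{lem:base}, and let $A$ be its Gram matrix. Then $\g(R)$ is the quotient of $\g'(A)$ by a central ideal.

{\rm(2)} Let $R$ be non-convex. Then $\g(R)=\p(Q)$. For $\la\in Q\setminus\rr$, we have
$$\dim\g(R)_\la=p_{d-1}\Bigl(1-\frac{\la^2}{2}\Bigr)-p_{d-1}\Bigl(-\frac{\la^2}{2}\Bigr).$$
Moreover $\dim\g(R)_0=d$, and $\dim\g(R)_\la=d-1$ for $0\neq\la\in Q\cap\rr$.
\end{theorem}

\begin{proof}[Proof of (1)]
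By Lemma~\ref{lem:base}(2) and the automorphisms $n_\al$, the $e^{\pm\al}$ $(\al\in\Pi)$ generate $\g(R)$. Suitably normalized, they satisfy the relations of $\g'(A)$, since $P^1_\la=0$ for $\la^2>2$. We get a $Q$-graded surjection $\g'(A)\to\g(R)$. Let $J$ be its kernel.

The heights separate the three parts of the triangular decomposition of $\g'(A)$. Suppose that $J\cap\mathfrak n_+\neq0$, and take a non-zero homogeneous $u$ in it of least height. By Lemma~\ref{lem:base}(3), no element of $\Pi$ is a sum of others. So $u\in[\mathfrak n_+,\mathfrak n_+]$, and by minimality $u$ commutes with all the negative generators. By the Gabber--Kac theorem, $\mathfrak n_+$ has no such non-zero element \cite[Theorem~9.11 and Lemma~1.5]{K}. Likewise $J\cap\mathfrak n_-=0$. Hence the ideal $J$ lies in the Cartan subalgebra, and it is central.
\end{proof}

Part (2) is proved in \S3. It depends on the following lemma, which is proved in \S4.

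\begin{lemma}\label{lem:key}
Let $R$ be non-convex. There are $\mu_0\in\h_\R$, $\xi_0\in\h_\R\setminus\rr$ and real numbers $t_j\to\infty$ such that $\mu_0^2<0$, $\xi_0^2=(\xi_0,\mu_0)=0$, $t_j\mu_0\in Q$, and
$$\xi_0(-1)^{N(\mu)}\in U_\mu\qquad\text{for all }\mu=\pm t_j\mu_0.$$
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}(2)}

Throughout this section, $R$ is non-convex and Lemma~\ref{lem:key} is assumed.

\subsection{A polynomial family of operators}

Fix $\la\in Q\setminus\rr$ with $N:=N(\la)\geq1$. Let
$$\mathcal X:=\{(\mu,\xi)\in\h\times\h\mid\xi^2=(\xi,\mu)=0,\ (\xi,\la)=1\}.$$
For $(\mu,\xi)\in\mathcal X$, put $M:=1-\mu^2/2$, $l:=(\la,\mu)$ and $\theta(z):=1+\sum_{n\neq0}\xi(n)z^{-n}$. The $\xi(n)$ commute with each other and with the $\mu(m)$. Expand
\begin{equation}\label{eq:bilocal}
\theta(z)^M\theta(w)^ME^-(\mu,z)E^-(-\mu,w)E^+(\mu,z)E^+(-\mu,w)
\end{equation}
by the binomial series, and write its component $\F_N\to\F_N$ as
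$$\sum_{j=-N}^NK_j(\mu,\xi)(z/w)^j.$$
Only finitely many terms contribute, so each $K_j$ is polynomial in $(\mu,\xi)$. With $(x)_n:=x(x+1)\cdots(x+n-1)$, we set
\begin{equation}\label{eq:K}
K(\mu,\xi):=\sum_{j=-N}^N(-1)^j(M+l+j)_{N-j}(M-l-j)_{N+j}\,K_j(\mu,\xi).
\end{equation}

\begin{lemma}\label{lem:K}
The operator $K(\mu,\xi)$ preserves $U_\la$ for every $(\mu,\xi)\in\mathcal X$.
\end{lemma}

\begin{proof}
Let $\mu\in Q$ satisfy $M>|l|+N$, and put $v^\pm:=\xi(-1)^Me^{\pm\mu}$. On $\F\otimes e^\la$ and on $\F\otimes e^{\la+\mu}$, we have $Y(v^\pm,z)=z^{-M}\theta(z)^MY(e^{\pm\mu},z)$. So, up to sign, $v^-_{(0)}v^+_{(0)}$ acts on $\F_N\otimes e^\la$ as the constant term of the product of \eqref{eq:bilocal} with
$$(z/w)^l\,(w-z)^{2M-2}(zw)^{1-M}.$$
This constant term is
$$\pm\sum_j(-1)^j\binom{2M-2}{M-1+l+j}K_j
=\pm\frac{(2M-2)!\;K(\mu,\xi)}{(M+l+N-1)!\,(M-l+N-1)!}.$$
Hence $K(\mu,\xi)$ preserves $U_\la$ if $v^\pm\in U_{\pm\mu}$.

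Let $g\in W$ satisfy $(g\xi_0,\la)\neq0$. By Lemma~\ref{lem:key} and the automorphisms $n_\al$, the above applies to
$$(\mu,\xi)=\Bigl(t\,g\mu_0,\ \frac{g\xi_0}{(g\xi_0,\la)}\Bigr)$$
when $t=t_j$ is large, since $M$ grows quadratically in $t$ and $l$ at most linearly. The condition $K(\mu,\xi)U_\la\subset U_\la$ is Zariski closed. So it holds for all $t\in\C$. By Lemma~\ref{lem:zar}, it then holds for all $g\in O$ with $(g\xi_0,\la)\neq0$. By Witt's theorem, these pairs include all $(\mu,\xi)\in\mathcal X$ with $\mu^2\neq0$. Such pairs are dense in $\mathcal X$, because $\dim\h/\rr\geq3$.
\end{proof}

\begin{lemma}\label{lem:refl}
Let $\ep\in\la^\perp$ and $\ep^2=2$. Then $s_\ep$ preserves $U_\la$. So does the derivation of $\F$ induced by $\ep\wedge\zeta$, for every $\zeta\in\{\ep,\la\}^\perp$.
\end{lemma}

\begin{proof}
Choose an isotropic $\xi\in\ep^\perp$ with $(\xi,\la)=1$. For $\mu=t\ep$, we have $l=0$ and $M=1-t^2$. By \eqref{eq:K},
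$$\lim_{t\to1}M^{-1}K(t\ep,\xi)=(N-1)!^2\sum_j|j|\,K_j(\ep,\xi).$$
Write $\F=\F(\C\ep)\otimes\F(\ep^\perp)$, and regard $\F(\C\ep)$ as the zero weight space of the vertex algebra of the lattice $\Z\ep$. The two expansions of $zw/(z-w)^2$ show that the last sum equals $\pm(e^\ep_{(0)}e^{-\ep}_{(0)}+e^{-\ep}_{(0)}e^\ep_{(0)})$. On the zero weight vector of an irreducible $\mathfrak{sl}_2$-module of dimension $2m+1$, this operator acts by $\pm2m(m+1)$, while $s_\ep$ acts by $(-1)^m$. So $s_\ep$ is a polynomial in this operator on $\F_N$.

For the second statement, differentiate $s_{\ep(t)}s_\ep$ along a curve $\ep(t)$ of vectors of norm $2$ in $\la^\perp$ with $\ep(0)=\ep$ and $\ep'(0)=\zeta$.
\end{proof}

\subsection{One root space}

\begin{lemma}\label{lem:one}
Let $\la\in Q\setminus\rr$ and $N:=N(\la)\geq0$. Use the notation of Subsec.~\ref{sub:lead}. If $\gr U_\la$ contains a non-zero element of $\F(T)_N$, then $U_\la=P^1_\la$.
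\end{lemma}

\begin{proof}
We may assume $N\geq1$. Let $\mu=\tau+l\xi$ with $\tau\in T$ and $l\in\C$. Then $(\la,\mu)=l$ and $M=1-\tau^2/2$. The $\xi(n)$ have degree $-1$. So $K_j(\mu,\xi)$ has no component of positive degree, and its component $K_j(\tau)$ of degree $0$ does not depend on $l$. Explicitly, $\sum_jK_j(\tau)q^j$ is the level preserving part of
\begin{equation}\label{eq:trans}
\exp\Bigl(\sum_{n>0}\frac{q^n-1}{n}\tau(-n)\Bigr)\exp\Bigl(\sum_{n>0}\frac{1-q^{-n}}{n}\tau(n)\Bigr).
\end{equation}
If $2M\notin\Z$, the $2N+1$ coefficients in \eqref{eq:K} are linearly independent polynomials in $l$. Indeed, their values at $l=-M-i$ $(i=N-1,\dots,-N-1)$ form a triangular matrix with non-zero diagonal. By Lemma~\ref{lem:K}, each $K_j(\tau)$ therefore preserves $\gr U_\la$ for generic $\tau$, and hence for all $\tau$.

The part of \eqref{eq:trans} quadratic in $\tau$ now shows that each $\tau(-n)\tau(n)$ preserves $\gr U_\la$. Let $\{\ep_i\}$ be an orthogonal basis of $T$ with $\ep_i^2=2$; note that $T\neq0$. The operators $\ep_i(-n)\ep_i(n)$ count the variables $\ep_i(-n)$. So $\gr U_\la$ is graded by the exponents of these variables. If an operator preserves $\gr U_\la$, then so do its homogeneous components for this grading. From the quadratic and the cubic parts of \eqref{eq:trans}, we obtain in this way the operators
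$$\ep_i(-n)\ep_j(n),\qquad\ep_1(-m-n)\ep_1(m)\ep_1(n),\qquad\ep_1(-m)\ep_1(-n)\ep_1(m+n).$$
They lead from any monomial of $\F(T)_N$ to any other. Thus $\F(T)_N\subset\gr U_\la$.

Next apply Lemma~\ref{lem:refl} to $\ep_1\wedge(\eta-\frac12\la^2\xi)$ and to $\ep_1\wedge\delta$ with $\delta\in\rr$. On the polynomials free of $\xi$, their leading terms act as $\sum_n\zeta(-n)\ep_1(n)/n$, with $\zeta=\eta$ and $\zeta=\delta$ respectively. So each $\zeta(-n)\ep_1(n)$ preserves $\gr U_\la$. Hence $\gr U_\la$ contains $\F(T\oplus\C\eta\oplus\rr)_N$, and Lemma~\ref{lem:GT} finishes the proof.
\end{proof}

\subsection{From one root space to the next}

\begin{lemma}\label{lem:step}
Let $\al\in R$ and $\la\in Q\setminus(\C\al+\rr)$. Assume that $N:=N(\la)$ and $N':=N(\la+\al)$ are non-negative. If $U_\la=P^1_\la$, then $U_{\la+\al}=P^1_{\la+\al}$.
\end{lemma}

\begin{proof}
The isotropic vectors of $\al^\perp$ span $\al^\perp$. So we can choose $\xi\in\al^\perp$ with $\xi^2=0$ and $(\xi,\la)=(\xi,\la+\al)=1$. Let $\bar\al\in T$ be the class of $\al$. The map $e^\al_{(0)}:\F_N\to\F_{N'}$ preserves the filtration. Up to sign, it induces the component $\Gamma:\F_N\to\F_{N'}$ of $E^-(\bar\al,1)E^+(\bar\al,1)$. By Lemmas~\ref{lem:GT} and~\ref{lem:one}, it suffices to show that $\Gamma\F(T)_N\neq0$.

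Write $E^-(\bar\al,z)=\sum_nS_nz^n$, with $S_n=0$ for $n<0$. If $N=0$, then $\Gamma1=S_{N'}\neq0$. If $N\geq1$, then
\begin{equation}\label{eq:gamma}
\Gamma\bar\al(-N)=S_{N'-N}\,\bar\al(-N)-\al^2S_{N'}.
\end{equation}
For $N\geq2$, the monomial $\bar\al(-1)^{N'}$ occurs in \eqref{eq:gamma}. For $N=1$ and $N'\geq2$, the monomial $\bar\al(-N')$ occurs. For $N=1$ and $N'=0,1$, the values are $-2$ and $-\bar\al(-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\Lambda$ be the graph of Lemma~\ref{lem:conn} with $C=Q$ and $e=2$. The set of the $\la\in\Lambda$ with $U_\la=P^1_\la$ contains $R$ and is $W$-stable. By Lemma~\ref{lem:step}, it is a union of components. So it equals $\Lambda$. The multiplicity formula follows from Lemma~\ref{lem:GT}, as $L_{-1}$ is injective on $\F\otimes e^\la$ for $\la\neq0$.

Let $\la\in Q\cap\rr$. Then $P^1_\la=\h(-1)e^\la$ and $L_{-1}P^0_\la=\C\la(-1)e^\la$. For $\al\in R$, we have $\la-\al\in\Lambda$ and $e^\al_{(0)}e^{\la-\al}=\pm\al(-1)e^\la$. These vectors span $P^1_\la$.
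\end{proof}

\section{Proof of Lemma~\ref{lem:key}}

Fix three roots which span a real space $S$ of signature $(1,2)$. Let $W_0$ be the group generated by their reflections, and let $\al_0,\be_0$ be two of them. On $S$, the element $\gamma:=s_{\al_0}s_{\be_0}$ has the eigenvalues $\rho,1,\rho^{-1}$ with $\rho>1$. We can write $\al_0=\zeta+\zeta'$ with isotropic vectors $\zeta,\zeta'$ such that $\gamma\zeta=\rho\zeta$ and $\gamma\zeta'=\rho^{-1}\zeta'$.

The $W_0$-orbit of the line $\R\zeta$ is infinite. Indeed, it contains $\R\zeta'$, since $s_{\al_0}\zeta=-\zeta'$. The third root is not orthogonal to the plane $\R\zeta+\R\zeta'$, whose orthogonal line in $S$ is negative. So its reflection moves this plane, and the orbit contains a third isotropic line. That line has an infinite $\gamma$-orbit.

We shall obtain the vectors of Lemma~\ref{lem:key} from a limit of products of four generators. Subsec.~\ref{sub:acute} chooses the roots, and Subsec.~\ref{sub:saddle} computes the limit.

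\subsection{Acute triangles}\label{sub:acute}

\begin{lemma}\label{lem:acute}
Let $\la\in S$ and $\la^2<0$. There are infinitely many $k\in S$, with $k^2=0$ and $(k,\la)=1$, for which there exist sequences $\al_n,\be_n\in R\cap S$ with the following properties.
\begin{itemize}
\item[(1)] The numbers $a_n:=-(\al_n,\la)$, $b_n:=-(\be_n,\la)$ and $c_n:=(\al_n,\be_n)$ tend to $+\infty$. The ratio $a_n:b_n:c_n$ converges to the ratio of the sides of an acute triangle.
\item[(2)] Both $-\al_n/a_n$ and $-\be_n/b_n$ converge to $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ consist of the elements of $\pm W_0\zeta$ which lie in the same half of the isotropic cone of $S$ as $\zeta$. Two non-proportional elements of $Z$ have positive product. The set $Z$ meets infinitely many lines, and $\rho Z=Z$. By the pigeonhole principle in $\R_{>0}/\rho^\Z$, there are $\theta_1,\theta_2\in Z$ such that $\theta_1,\theta_2,\zeta$ are pairwise non-proportional and
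$$1\leq(\theta_1,\zeta)/(\theta_2,\zeta)<1+\rho^{-2}/2.$$
Since $\rho^{-n}\gamma^n\al_0\to\zeta$, there are roots $\theta_{i,n}\in S$ with $\rho^{-n}\theta_{i,n}\to\theta_i$.

Let $g\in W_0$ satisfy $(g\la,\zeta')\neq0$. Then $\rho^{-n}\gamma^ng\la\to r\zeta$ with $r\neq0$. Put
$$a:=|r|(\theta_1,\zeta),\qquad b:=|r|(\theta_2,\zeta),\qquad c:=(\theta_1,\theta_2).$$
Replacing $g$ by $\gamma^mg$ for a suitable $m$, we may assume $a/\rho\leq c\leq a$. Then $a$ is the largest of the three numbers, and $a^2-b^2<a^2\rho^{-2}\leq c^2$. So $a,b,c$ are the sides of an acute triangle.

Let $\al_n$ and $\be_n$ be the images of $\theta_{1,n}$ and $\theta_{2,n}$ under $-\operatorname{sgn}(r)\,g^{-1}\gamma^{-n}$. Then $\rho^{-2n}(a_n,b_n,c_n)\to(a,b,c)$. Since $(\theta_i,\zeta)\neq0$, the vectors $\rho^{-2n}\al_n$ and $\rho^{-2n}\be_n$ converge to non-zero multiples of $g^{-1}\zeta'$. This gives (1) and (2) with $k\in\R g^{-1}\zeta'$. There are infinitely many lines $\R g^{-1}\zeta'$, and at most two of them are orthogonal to $\la$.
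\end{proof}

\subsection{A saddle point}\label{sub:saddle}

Let $\la\in Q\cap S$ with $\la^2<0$, and put $N:=N(\la)$. Take $k,\al_n,\be_n$ as in Lemma~\ref{lem:acute}. Let $p\in S$ be one of the two vectors with $(p,\la)=(p,k)=0$ and $p^2=-2$. Let $u^-\in\F_N$ and $u^+:\F_N\to\C$ be the components of level $N$ of
\begin{equation}\label{eq:u}
\exp\Bigl(p(-1)-\frac{k(-1)^2}{2}+\frac{k(-2)}{2}\Bigr)\quad\text{and}\quad
\exp\Bigl(-p(1)-\frac{k(1)^2}{2}+\frac{k(2)}{2}\Bigr),
\end{equation}
respectively. The operator $v\mapsto u^+(v)u^-$ does not depend on the sign of $p$.

\begin{lemma}\label{lem:limit}
The operator $v\mapsto u^+(v)u^-$ preserves $U_\la$.
\end{lemma}

\begin{proof}
We omit the index $n$. The operator $\Theta:=e^{-\be}_{(0)}e^{-\al}_{(0)}e^\al_{(0)}e^\be_{(0)}$ preserves the finite dimensional space $U_\la$. We show that multiples of $\Theta$ converge to the stated operator along a subsequence.

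{\it Step 1: the integral.} Put
$$\Psi:=\Bigl(\frac{w_1}{z_1}\Bigr)^a\Bigl(\frac{w_2}{z_2}\Bigr)^b\Bigl(\frac{(z_1-z_2)(w_1-w_2)}{(w_2-z_1)(w_1-z_2)}\Bigr)^c.$$
For a Laurent polynomial $f$ in $z_1,z_2,w_1,w_2$, let
$$I(f):=\frac1{(2\pi i)^4}\oint f\,\Psi\,\frac{dz_1\,dw_1}{(w_1-z_1)^2}\,\frac{dz_2\,dw_2}{(w_2-z_2)^2},$$
taken over a product of circles with $|z_i|<|w_j|$ for all $i,j$. Let
$$X_m:=(z_1^m-w_1^m)\al+(z_2^m-w_2^m)\be.$$
The product formula for vertex operators gives, on $\F_N\otimes e^\la$,
\begin{equation}\label{eq:Theta}
\Theta=\pm\sum_{r=0}^NI(G^-_rG^+_r).
\end{equation}
Here $G^\pm_r$ is the part of $\exp(\mp\sum_{m>0}X_{\mp m}(\pm m)/m)$ which changes the level by $\mp r$.

{\it Step 2: the saddle point.} For large $n$, the numbers $a,b,c$ are the sides of an acute triangle. Let $A,B$ be the angles opposite to $a,b$. Put $x:=\tan(A/2)$ and $y:=\tan(B/2)$. These numbers and their limits lie in $(0,1)$. Let $q$ be the point
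$$(z_1,z_2,w_1,w_2)=(x,\,-y,\,-1/x,\,1/y),$$
and let $q_\infty$ be its limit. We claim that $I(1)\neq0$ for large $n$, and that
\begin{equation}\label{eq:saddle}
\langle f\rangle:=I(f)/I(1)\longrightarrow f(q_\infty)
\end{equation}
for every homogeneous Laurent polynomial $f$ of degree $0$.

Up to sign, the four logarithmic derivatives of $\Psi$ at $q$ are
$$a-c\,\frac{x(1+y^2)}{(x+y)(1-xy)}=a-\frac{c\sin A}{\sin(A+B)}$$
and the analogous expression with $b$ and $B$. They vanish by the law of sines.

We integrate over the product of circles through $q$. By homogeneity we may fix $z_1=x$. Let $t\in[-\pi,\pi]^3$ be the other three angles, measured from $q$. The moduli $|z_1-z_2|$ and $|w_1-w_2|$ are maximal at $q$, and $|w_2-z_1|$ and $|w_1-z_2|$ are minimal there. Each of these extrema is unique and non-degenerate in the relative angle of the two variables. Hence
$$|\Psi|\leq|\Psi(q)|\,e^{-c_0c|t|^2},$$
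with $c_0>0$ independent of $n$.

Put $t=s/\sqrt c$. Since $q$ is a critical point, $\Psi/\Psi(q)$ converges pointwise to $e^{-H(s)}$, where $H$ is a quadratic form with positive definite real part. In particular $\int_{\R^3}e^{-H}\neq0$. The factors $(w_i-z_i)^{-2}$ are uniformly bounded, and they have non-zero limits at $q$. Dominated convergence proves the claim.

{\it Step 3: the fluctuations.} Let $Y_m:=a(z_1^m-w_1^m)+b(z_2^m-w_2^m)$. Put $\Delta:=a/\sin A$, and define $\sigma>0$ by
$$\sigma^2:=4\Delta(\cot A+\cot B)=4\Delta^2c/(ab).$$
Then $\sigma^2/c$ has a positive limit. At the point $q$,
\begin{equation}\label{eq:values}
z_1^{\pm1}-w_1^{\pm1}=2/\sin A,\qquad Y_{\pm2}=\mp\sigma^2.
\end{equation}

Let $D_+:=\sum z^2\partial_z$ and $D_-:=\sum\partial_z$, summed over the four variables. These vector fields preserve cross ratios and the forms $dz\,dw/(w-z)^2$, and $D_\pm\Psi=-Y_{\pm1}\Psi$. Integration by parts gives
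$$I(Y_{\pm1}f)=I(D_\pm f).$$
Also $D_\pm Y_{\pm1}=\pm Y_{\pm2}$ and $D_\pm Y_{\mp1}=0$. With $y_\pm:=Y_{\pm1}/\sigma$, we obtain
$$\langle y_+^iy_-^jf\rangle=(i-1)\langle y_+^{i-2}y_-^j\,\sigma^{-2}Y_2f\rangle+\sigma^{-1}\langle y_+^{i-1}y_-^jD_+f\rangle.$$
There is a similar formula lowering $j$, with $-Y_{-2}$ in place of $Y_2$. The Laurent polynomials $\sigma^{-2}Y_{\pm2}$ converge. So \eqref{eq:saddle}, \eqref{eq:values} and induction on $i+j$ give
\begin{equation}\label{eq:moments}
\langle y_+^iy_-^jf\rangle\longrightarrow m_im_jf(q_\infty),\qquad\text{where }\sum_im_i\frac{s^i}{i!}=e^{-s^2/2},
\end{equation}
for every homogeneous $f$ of degree $j-i$. By linearity, we may also let $f$ vary with $n$ and converge inside a fixed finite dimensional space.

{\it Step 4: the limit.} Put $\al':=-\al/a$ and $\be':=-\be/b$, which both tend to $k$. Let $p_n:=2\Delta(\be'-\al')/\sigma$. Then
$$(p_n,\la)=0,\qquad(p_n,\al'+\be')\to0,\qquad
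p_n^2=\frac{ab}{c}\Bigl(\frac2{a^2}+\frac2{b^2}-\frac{2c}{ab}\Bigr)\to-2.$$
The plane $\R\la+\R k$ is non-degenerate. So, passing to a subsequence and changing the sign of $p$ if necessary, we have $p_n\to p$.

Now $X_m=-Y_m\be'+a(z_1^m-w_1^m)(\be'-\al')$. Therefore
$$\frac{X_{\pm1}}{\sigma}=-y_\pm\be'+\frac{\sin A}{2}(z_1^{\pm1}-w_1^{\pm1})p_n,\qquad
\frac{X_{\pm2}}{\sigma^2}=-\frac{Y_{\pm2}}{\sigma^2}k+o(1),$$
and $X_{\pm m}/\sigma^m\to0$ for $m\geq3$. Thus $G^\pm_r/\sigma^r$ is a polynomial in $y_\mp$ with convergent coefficients, and \eqref{eq:moments} applies.

Divide \eqref{eq:Theta} by $\pm I(1)\sigma^{2N}$. The terms with $r<N$ tend to $0$. By \eqref{eq:values} and \eqref{eq:moments}, the limit of the term with $r=N$ is found by substituting $p-y_\pm k$ for $X_{\pm1}$, $\pm k$ for $X_{\pm2}$ and $0$ for the other $X_m$, and then $m_i$ for $y_\pm^i$. This gives the two expressions \eqref{eq:u}.
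\end{proof}

\subsection{Extreme vectors}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $\mu_0:=\zeta-\zeta'$ and $t_j:=\rho^j-\rho^{-j}$ for $j\geq1$. Then $\mu_0^2=-2$ and $t_j\mu_0=\gamma^j\al_0-\gamma^{-j}\al_0$. Let $\la=\pm t_j\mu_0$, and write $\la=\nu+\nu'$ with $\nu,\nu'\in R\cap S$. Let $N:=N(\la)$, so that $N\geq2$.

The plane $S\cap\mu_0^\perp$ has signature $(1,1)$. Choose an isotropic basis $\xi_+,\xi_-$ of it with $2(\xi_+,\xi_-)=-1/\la^2$. The two lines $\R\xi_\pm$ do not depend on $\la$. So it suffices to show that $\xi_\pm(-1)^N\in U_\la$.

The vectors $k$ and $p$ of Subsec.~\ref{sub:saddle} can be written as
$$k=\la/\la^2+t\xi_++t^{-1}\xi_-,\qquad p=\kappa(t\xi_+-t^{-1}\xi_-),\qquad\kappa:=2\sqrt{N-1},$$
with $t\in\R\setminus\{0\}$. So $u^-$ and $u^+$ are Laurent polynomials in $t$. Let $h$ be the coefficient of $s^N$ in $e^{\kappa s-s^2/2}$. By \eqref{eq:u}, the coefficients of $t^{\pm N}$ in $u^-$ and in $u^+$ are, up to sign,
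$$h\,\xi_\pm(-1)^N\qquad\text{and}\qquad h\,\xi_\pm(1)^N.$$

The number $N!\,h$ is the value at $\kappa$ of the monic Hermite polynomial of degree $N$. The zeros of this polynomial are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{N-1}$. Their absolute values are at most $\sqrt{N-1}+\sqrt{N-2}<\kappa$. So $h\neq0$.

Let $v:=e^\nu_{(0)}e^{\nu'}\in U_\la$. Up to sign, $v$ is the coefficient of $z^N$ in $E^-(\nu,z)$. Hence $\xi_\pm(1)^Nv$ equals $(\xi_\pm,\nu)^N$ up to sign. One of these two numbers is non-zero, since $\nu\notin\R\la$. So $u^+(v)$ is a non-zero Laurent polynomial in $t$.

By Lemmas~\ref{lem:acute} and~\ref{lem:limit}, we now have $u^-\in U_\la$ for infinitely many $t$. Hence all the coefficients of $u^-$ lie in $U_\la$. In particular, $\xi_\pm(-1)^N\in U_\la$.
\end{proof}

\section{Applications}

\subsection{Real roots and elliptic subsystems}

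\begin{corollary}\label{cor:ell}
Let $Q$ be non-degenerate.

{\rm(1)} The set of the roots of $\g(R)$ of positive norm equals $R$ if and only if $R$ is convex or $R=\{\al\in Q\mid\al^2=2\}$.

{\rm(2)} If $R$ contains an elliptic root system, then $\g(R)=\p(Q)$.
\end{corollary}

\begin{proof}
The roots of positive norm of a Kac--Moody algebra are its real roots. So (1) follows from Theorem~\ref{thm:main}.

An elliptic root system contains a set $\al+\Z\delta_1+\Z\delta_2$ with linearly independent $\delta_1,\delta_2$. Every real linear function is bounded on an infinite subset of it. By Lemma~\ref{lem:base}(1), $R$ is non-convex. This proves (2).
\end{proof}

\subsection{Intersection matrix algebras}

Let $A$ be an indecomposable symmetric integral matrix with all diagonal entries $2$. Let $Q=\bigoplus_i\Z\al_i$ have the Gram matrix $A$, and let $R$ be the root system generated by the $\al_i$. Slodowy's algebra $\mathfrak{im}(A)$ \cite{Sl} is $Q$-graded. It is given by Chevalley generators of degrees $\pm\al_i$, the usual relations involving the Cartan subalgebra, and the vanishing of all homogeneous components whose degree has norm $>2$.

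\begin{corollary}\label{cor:im}
If $R$ is non-convex, the set of the roots of $\mathfrak{im}(A)$ is
$$\{\la\in Q\setminus\{0\}\mid\la^2\leq2\}.$$
The root multiplicities are at least those in Theorem~\ref{thm:main}(2).
\end{corollary}

\begin{proof}
The Chevalley generators generate a subalgebra which maps onto $\g(R)$, compatibly with the gradings. The multiplicities in Theorem~\ref{thm:main}(2) are positive for $\la^2\leq2$, since $d\geq3$.
\end{proof}

For example, let $A$ be the $3\times3$ matrix with all off-diagonal entries equal to $m\geq3$. Its signature is $(1,2)$. So the six vectors $e^{\pm\al_i}$ generate $\p(Q)$. The group $W$ acts on the hyperbolic plane, and it is generated by the half-turns about the vertices of an equilateral triangle. It has infinite covolume for large $m$. For $m=4$, the lattice $Q$ has no non-zero isotropic vector. Replacing $m$ by $-m$ gives a Kac--Moody algebra instead.

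\subsection{Finite generation}

\begin{corollary}\label{cor:fg}
Let $Q$ be the lattice of a root system, and assume that its form has at least two negative directions. Then the set $R$ of all the vectors of norm $2$ in $Q$ is non-convex, and $\p(Q)$ is generated by finitely many $e^\al$, $\al\in R$.
\end{corollary}

\begin{proof}
For the first statement, we may divide by the radical. Let the signature then be $(p,q)$. By the theorem of Borel and Harish-Chandra, the isometries of $Q$ in $SO(p,q)^0$ form a lattice $\Gamma$. The stabilizer of a negative vector is unbounded in each simple factor of $SO(p,q)^0$. So Moore's theorem \cite{Mo} shows that $\Gamma$ acts ergodically on the quadric $\{x^2=-1\}$.

The function $\inf_{\al\in R}|(\al,x)|$ is $\Gamma$-invariant, and it is arbitrarily small near a hyperplane $\al^\perp$. Hence it vanishes almost everywhere on the quadric. If $R$ were convex, the proof of Lemma~\ref{lem:base} would make it positive for almost all $x\in\mathcal K$. So $R$ is non-convex.

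Now choose a finite indecomposable subset of $R$ which generates $Q$ and contains a triple of signature $(1,2)$. Apply Theorem~\ref{thm:main}(2) to the root system generated by this subset.
\end{proof}

\section{Several root lengths and Lie superalgebras}

Let $R$ be non-convex and $Q$ non-degenerate. For $C\in Q^*/Q$, let $V_C:=\bigoplus_{\la\in C}\F\otimes e^\la$ be the corresponding irreducible $V$-module. Let
$$\V=\bigoplus_{C\in Q^*/Q}V_C\otimes\Omega_C$$
be a conformal vertex superalgebra which contains $V=V\otimes1$ as an even subalgebra, acting on the first factors. We assume that the conformal vector is the sum of that of $V$ and a vector commuting with $V$. We also assume that the resulting weights of each $\Omega_C$ are bounded below and have finite multiplicities. The Lie superalgebra $\p(\V):=P^1/L_{-1}P^0$ is defined as in \S2, and it is graded by $Q^*$.

\begin{theorem}\label{thm:super}
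Let $X\subset P^1$ be a set of even or odd vectors of the form $e^\al\otimes\psi$ with $\al^2\neq0$. Assume that $X$ and $V$ generate the vertex superalgebra $\V$. Then the Lie superalgebra generated by $X$ and $\g(R)$ contains $\p(\V)_\la$ for every $\la\neq0$.
\end{theorem}

\begin{proof}
Define $U_\la$ by means of this Lie superalgebra, and give each $\Omega_C$ the degree $0$. Let $\omega\in\Omega_C$ have weight $h$, and let $\la\in C\setminus\{0\}$ satisfy $n:=N(\la)-h\geq0$. We call $(\la,\omega)$ {\it reached} if
$$\F(T)_n\otimes e^\la\otimes\omega\subset\gr U_\la.$$

The operators in Lemmas~\ref{lem:K}--\ref{lem:one} act only on the factor $\F$. So their proofs apply here, with $N$ replaced by a positive bound for the levels which occur. They give the following three facts.
\begin{itemize}
\item[(i)] Being reached does not depend on $\xi$. Indeed, two non-orthogonal choices $\xi,\xi'$ are exchanged by the reflection in $\xi-\xi'\in\la^\perp$, and any two choices are non-orthogonal to a third.
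\item[(ii)] The pair $(\la,\omega)$ is reached as soon as $f\otimes e^\la\otimes\omega\in\gr U_\la$ for one non-zero $f\in\F(T)_n$.
\item[(iii)] If all the pairs $(\la,\omega)$ with a given $\la$ are reached, then $U_\la=P^1_\la$. Here we use that the leading term of $L_m$ is still $\eta(m)$.
\end{itemize}
By the proof of Lemma~\ref{lem:step}, and by Lemma~\ref{lem:conn} with $e=2-2h$, if $(\la,\omega)$ is reached for one $\la$, then it is reached for all admissible $\la$. In this case we call $\omega$ reached. The vacuum vector $1$ is reached.

Let $e^\al\otimes\psi\in X$. On $\F\otimes e^\la\otimes\Omega_C$, its vertex operator is a non-zero multiple of
$$E^-(\al,z)E^+(\al,z)\,z^{(\al,\la)}\otimes\psi_C(z),$$
followed by the shift $e^\la\mapsto e^{\la+\al}$. Here $\psi_C(z)$ is a series of maps $\Omega_C\to\Omega_{C+\al}$ which depends only on $C$. This is the standard form of an intertwining operator among lattice modules \cite{DL}.

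Let $\omega$ be reached, and let $\omega'$ be a coefficient of $\psi_C(z)\omega$. Choose $\la\in C\setminus\C\al$ so that the levels $n,n'$ of $(\la,\omega)$ and $(\la+\al,\omega')$ are at least $2$. Choose $\xi\in\al^\perp$ as in Lemma~\ref{lem:step}. Apply $(e^\al\otimes\psi)_{(0)}$ to an element of $U_\la$ with the leading term $\bar\al(-n)\otimes e^\la\otimes\omega$. Since $\gr U_{\la+\al}$ is graded by the exponents of the variables of $T$, it contains $\Gamma\bar\al(-n)\otimes e^{\la+\al}\otimes\omega'$. By \eqref{eq:gamma} and $\al^2\neq0$, we have $\Gamma\bar\al(-n)\neq0$. So $\omega'$ is reached, by (ii).

Since $X$ and $V$ generate $\V$, the vectors obtained from $1$ by such steps span all the $\Omega_C$. The theorem follows from (iii).
\end{proof}

For example, let $\mathfrak f$ be a finite dimensional simple Lie algebra or $\mathfrak{osp}(1|2n)$, with long roots of norm $2$. Its simple affine vertex superalgebra $L_1(\mathfrak f)$ of level one contains the vertex algebra of the lattice $Q_0$ of the long roots. Let $\V$ be the tensor product of $L_1(\mathfrak f)$ with the vertex algebra of the even unimodular lattice $II_{2,2}$, and let $Q:=Q_0\oplus II_{2,2}$. Take for $X$ the root vectors of $\mathfrak f$. We have $\p(\V)_0=\h$. By Corollary~\ref{cor:fg} and Theorem~\ref{thm:super}, the whole of $\p(\V)$ is generated by finitely many root vectors of positive norm. For $\mathfrak f=\mathfrak{osp}(1|2n)$, it is a Lie superalgebra whose set of roots of positive norm is non-reduced and has signature $(n+2,2)$. It is an indefinite counterpart of the elliptic Lie superalgebras of \cite{Y2}.

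\begin{thebibliography}{99}

\bibitem{BZ} G.~Benkart and E.~Zelmanov, Lie algebras graded by finite root systems and intersection matrix algebras, Invent. Math. 126 (1996), 1--45.

\bibitem{BH} Y.~Benoist and P.~de la Harpe, Adh\'erence de Zariski des groupes de Coxeter, Compos. Math. 140 (2004), 1357--1366.

\bibitem{BM} S.~Berman and R.~V.~Moody, Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy, Invent. Math. 108 (1992), 323--347.

\bibitem{Bo} R.~E.~Borcherds, Vertex algebras, Kac--Moody algebras, and the Monster, Proc. Nat. Acad. Sci. U.S.A. 83 (1986), 3068--3071.

\bibitem{DGK} J.~Danciger, F.~Gu\'eritaud and F.~Kassel, Convex cocompactness in pseudo-Riemannian hyperbolic spaces, Geom. Dedicata 192 (2018), 87--126.

\bibitem{DL} C.~Dong and J.~Lepowsky, {\it Generalized Vertex Algebras and Relative Vertex Operators}, Birkh\"auser, 1993.

\bibitem{EMY} S.~Eswara Rao, R.~V.~Moody and T.~Yokonuma, Lie algebras and Weyl groups arising from vertex operator representations, Nova J. Algebra Geom. 1 (1992), 15--57.

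\bibitem{F} I.~B.~Frenkel, Representations of Kac--Moody algebras and dual resonance models, Lectures in Appl. Math. 21, Amer. Math. Soc., 1985, 325--353.

\bibitem{GN} R.~W.~Gebert and H.~Nicolai, $E_{10}$ for beginners, arXiv:hep-th/9411188.

\bibitem{GO} P.~Goddard and D.~Olive, Algebras, lattices and strings, in {\it Vertex Operators in Mathematics and Physics}, Springer, 1985, 51--96.

\bibitem{GT} P.~Goddard and C.~B.~Thorn, Compatibility of the dual Pomeron with unitarity and the absence of ghosts in the dual resonance model, Phys. Lett. B 40 (1972), 235--238.

\bibitem{GM} D.~J.~Gross and P.~F.~Mende, String theory beyond the Planck scale, Nuclear Phys. B 303 (1988), 407--454.

\bibitem{K} V.~G.~Kac, {\it Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem{Kl} A.~Kleinschmidt, Lattice vertex algebras on general even, self-dual lattices, arXiv:math/0210451.

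\bibitem{Mo} C.~C.~Moore, Ergodicity of flows on homogeneous spaces, Amer. J. Math. 88 (1966), 154--178.

\bibitem{PX} L.~Peng and M.~Xu, Symmetrizable intersection matrices and their root systems, arXiv:0912.1024.

\bibitem{S1} K.~Saito, Extended affine root systems I (Coxeter transformations), Publ. RIMS 21 (1985), 75--179.

\bibitem{S2} K.~Saito, Towards a categorical construction of Lie algebras, Adv. Stud. Pure Math. 50 (2008), 101--175.

\bibitem{SY} K.~Saito and D.~Yoshii, Extended affine root system IV (Simply-laced elliptic Lie algebras), Publ. RIMS 36 (2000), 385--421.

\bibitem{Sl} P.~Slodowy, Beyond Kac--Moody algebras, and inside, CMS Conf. Proc. 5 (1986), 361--371.

\bibitem{Vi} E.~B.~Vinberg, Discrete linear groups generated by reflections, Math. USSR Izv. 5 (1971), 1083--1119.

\bibitem{Y1} H.~Yamane, A Serre-type theorem for the elliptic Lie algebras with rank $\geq2$, Publ. RIMS 40 (2004), 441--469.

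\bibitem{Y2} H.~Yamane, A finite number of defining relations and a UCE theorem of the elliptic Lie algebras and superalgebras with rank $\geq2$, arXiv preprint, 2004.

\end{thebibliography}

\end{document}
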